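\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Dirac and Laplace eigenvalues on surfaces]{A short proof of the Grosjean--Humbert theorem on Dirac and Laplace eigenvalues of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,\sigma)$ be a closed spin surface, and write $\la_1$ and $\mu_1$ for the first positive eigenvalues of the Dirac and Laplace operators. Grosjean and Humbert found metrics conformal to $g$ for which, asymptotically, $\la_1^2\Vol\leqslant 4\pi$ and $\mu_1\Vol\geqslant 8\pi$. We give a short direct proof of their theorem, with explicit rates. The bound on $\mu_1$ comes from a single harmonic replacement in a fixed disc, and needs no passage to the limit in a sequence of eigenfunctions.
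\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g,\sigma)$ be a closed Riemannian surface with a fixed spin structure. Given a metric $\bar g$ on $M$, we write $\la_1(\bar g)$ for the first positive eigenvalue of its Dirac operator and $\mu_1(\bar g)$ for that of its Laplacian on functions. On the unit sphere $\mS^2$ these numbers are $1$ and $2$. The following problem goes back to Agricola, Ammann and Friedrich \cite{aaf}:

\medskip
\noindent{\it Does the $2$-torus carry a metric $\bar g$ with $\la_1(\bar g)^2<\mu_1(\bar g)$?}
\medskip

\noindent Grosjean and Humbert \cite{gh} solved it, on every surface and in every conformal class, by means of the next result. Our purpose is to give a simpler proof of it.

\begin{thm}[Grosjean--Humbert]\label{main}
The conformal class of $g$ contains a family of smooth metrics $(g_\ep)_\ep$ such that
$$\limsup_{\ep\to0}\ \la_1(g_\ep)^2\,\Vol_{g_\ep}(M)\leqslant 4\pi
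\qquad\text{and}\qquad
\liminf_{\ep\to0}\ \mu_1(g_\ep)\,\Vol_{g_\ep}(M)\geqslant 8\pi .$$
\end{thm}

\noindent No assumption is made on the genus, the spin structure or the kernel of the Dirac operator. Since both estimates hold for the same metrics, one can divide the first by the second.

\begin{cor}
We have $\displaystyle\inf_{\bar g\in[g]}\frac{\la_1(\bar g)^2}{\mu_1(\bar g)}\leqslant\frac12$.
\end{cor}

\noindent Taken separately, the two estimates compare $[g]$ with the conformal class of $\mS^2$.

\begin{cor}\label{conf}
We have $\displaystyle\inf_{\bar g\in[g]}\la_1(\bar g)\Vol_{\bar g}(M)^{1/2}\leqslant 2\sqrt\pi$ and
$\displaystyle\sup_{\bar g\in[g]}\mu_1(\bar g)\Vol_{\bar g}(M)\geqslant 8\pi$.
\end{cor}

\noindent The first inequality is due to Ammann \cite{amm} when the Dirac operator is invertible. The general case is in \cite{gh,aghm}, and Martynyuk \cite{mar} has recently extended it to higher eigenvalues. The second inequality is due to Friedlander and Nadirashvili \cite{fn}. Colbois and El Soufi \cite{ce1} obtained it for all eigenvalues from Takahashi's theorem on collapsing connected sums \cite{tak}.

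As in \cite{fn,ce1,gh}, we use metrics that turn a disc $B\subset M$ into an almost complete round sphere and shrink the rest of $M$. The hard part of Theorem \ref{main} is the lower bound on $\mu_1$. In \cite{gh} it is proved by contradiction, through two successive weak limits of renormalized eigenfunctions and several case distinctions. Here we write an arbitrary function as $w+h$, where $w$ vanishes outside $B$ and $h$ is harmonic inside $B$. The two parts are orthogonal for the Dirichlet energy. The first is a function on $\mS^2$, and the second is almost constant where the volume concentrates. These two observations give the bound directly, without any theorem on spectral convergence. For the Dirac operator, we only need to check that a truncated Killing spinor is an approximate eigenspinor. Our metrics are smooth and depend on one parameter, so the generalized metrics of \cite{gh} and their approximation lemmas are not needed either.

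The tools themselves are classical. The splitting $w+h$ is Dirichlet's principle, and it also underlies the Markov property of the Gaussian free field \cite{she}. It appears in spectral convergence arguments in \cite{cdv} and \cite[Section 2]{ce2}. There the harmonic part lives on the collapsing region, whereas here it lives on the region that carries the volume. The Poincar\'e inequality of the sphere is already used in \cite{gh}. Truncated Killing spinors are the test spinors of \cite{gh,aghm}, and the use of a logarithmic cut-off in dimension two is suggested in the introduction of \cite{aghm}.

\section{The metrics $(g_\ep)_\ep$}

We may assume that $M$ is connected. (Otherwise, work on one component and put the metric $\ep^2g$ on the others: their volumes tend to $0$ and their positive eigenvalues to infinity.) Choose an oriented isothermal coordinate $z$ centred at a point $p$ and defined for $|z|<2$. Put $r=|z|$, $B(s)=\{r\leqslant s\}$ and $B=B(1)$. After a conformal change, we may suppose that $g=|dz|^2$ on $B$.

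Fix a smooth function $\rho$ on $M$ such that
\begin{equation}\label{rho}
\rho=r^2\ \text{ on }B,\qquad \rho>0\ \text{ on }M\setminus\{p\},\qquad \int_{M\setminus B}\rho^{-2}\,dv_g\leqslant\frac\pi2 .
\end{equation}
To obtain it, take any smooth function with the first two properties and add a large multiple of a smooth nonnegative function whose zero set is $B$. The third property then follows from dominated convergence. For $0<\ep<1/e$, we set
$$g_\ep=f_\ep^2\,g,\qquad f_\ep=\frac{2\ep}{\ep^2+\rho}.$$

In the coordinate $y=z/\ep$, the metric $g_\ep$ on $B$ is $4(1+|y|^2)^{-2}|dy|^2$. By stereographic projection, $(B,g_\ep)$ is therefore isometric to a cap of $\mS^2$. For $s\leqslant1$ we have
$$\Vol_{g_\ep}(B(s))=2\pi\int_0^s\frac{4\ep^2\,r\,dr}{(\ep^2+r^2)^2}=\frac{4\pi s^2}{\ep^2+s^2}.$$
By \eqref{rho}, $\Vol_{g_\ep}(M\setminus B)\leqslant2\pi\ep^2\leqslant 4\pi\ep^2/(1+\ep^2)$. Hence
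\begin{equation}\label{vol}
\frac{4\pi}{1+\ep^2}\leqslant\Vol_{g_\ep}(M)\leqslant4\pi .
\end{equation}
In view of \eqref{vol}, Theorem \ref{main} is a consequence of the two estimates
\begin{align}
\la_1(g_\ep)&\leqslant1+|\ln\ep|^{-1/2},\label{dir}\\
\mu_1(g_\ep)&\geqslant2-C\ep^2|\ln\ep|.\label{lap}
\end{align}
Here and below, $C$ stands for positive constants that depend only on $g$, $z$ and $\rho$. We write $\|\cdot\|_\ep$ for the $L^2$-norm of $g_\ep$, and
$$E(u)=\int_M|\nabla u|_g^2\,dv_g$$
for the Dirichlet energy. Because $M$ has dimension two, $E(u)$ does not change when $g$ is replaced by $g_\ep$.

\section{Proof of estimate (\ref{dir})}

The unit sphere carries a Killing spinor $\psi$ with $|\psi|\equiv1$ and $D\psi=\psi$ (see for instance \cite[Section 5]{aghm}). A disc has only one spin structure, so we can regard $\psi$ as a spinor field on the cap $(B,g_\ep)$. Consider the Lipschitz function
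$$\eta=1\ \text{ on }B(\ep),\qquad \eta=\frac{\ln r}{\ln\ep}\ \text{ on }B\setminus B(\ep),\qquad\eta=0\ \text{ on }M\setminus B.$$
Extended by zero, $\varphi=\eta\psi$ is an $H^1$ spinor field on $(M,g_\ep)$, and $(D_{g_\ep}-1)\varphi=\nabla^{g_\ep}\eta\cdot\psi$. Consequently
$$\|(D_{g_\ep}-1)\varphi\|_\ep^2=E(\eta)=\frac{2\pi}{|\ln\ep|},\qquad\text{while}\qquad \|\varphi\|_\ep^2\geqslant\Vol_{g_\ep}(B(\ep))=2\pi .$$
Expanding $\varphi$ in an orthonormal basis of eigenspinors, we find an eigenvalue $\la$ of $D_{g_\ep}$ with $|\la-1|^2\leqslant|\ln\ep|^{-1}<1$. This eigenvalue is positive, so $\la_1(g_\ep)\leqslant\la$, which proves \eqref{dir}. \qed

\section{Proof of estimate (\ref{lap})}

For a real function $u\in L^2(M)$, define the seminorm
$$N_\ep(u)=\min_{c\in\mR}\|u-c\|_\ep,\qquad\text{so that}\qquad
N_\ep(u)^2=\int_Mu^2\,dv_{g_\ep}-\frac1{\Vol_{g_\ep}(M)}\left(\int_Mu\,dv_{g_\ep}\right)^2 .$$
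We bound it on two classes of functions.

\begin{lem}\label{sphere}
If $w$ is Lipschitz on $M$ and vanishes outside $B$, then $N_\ep(w)^2\leqslant\frac12E(w)$.
\end{lem}

\begin{proof}
View $w$ as a function on the cap $(B,g_\ep)\subset\mS^2$, and extend it by zero to $\mS^2$. Using first $\Vol_{g_\ep}(M)\leqslant4\pi$ and then $\mu_1(\mS^2)=2$, we get
\[
N_\ep(w)^2\leqslant\int_{\mS^2}w^2-\frac1{4\pi}\left(\int_{\mS^2}w\right)^2\leqslant\frac12\int_{\mS^2}|\nabla w|^2=\frac12E(w).\qedhere
\]
\end{proof}

\begin{lem}\label{harm}
If $h$ is Lipschitz on $M$ and harmonic in the interior of $B$, then $N_\ep(h)^2\leqslant C\ep^2|\ln\ep|\,E(h)$.
\end{lem}

\begin{proof}
After subtracting a constant, we may assume that $h(p)=0$. It suffices to estimate $\|h\|_\ep^2=\int_Mh^2f_\ep^2\,dv_g$.

The Euclidean partial derivatives of $h$ are harmonic in the interior of $B$. The mean value property on discs of radius $1/2$ and the Cauchy--Schwarz inequality give $|\nabla h|_g^2\leqslant\frac4\pi E(h)$ on $B(1/2)$. Thus $h^2\leqslant\frac4\pi r^2E(h)$ there. Since $r^2f_\ep^2\leqslant4\ep^2/(\ep^2+r^2)$, we obtain
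$$\int_{B(1/2)}h^2f_\ep^2\,dv_g\leqslant32\,\ep^2E(h)\int_0^1\frac{r\,dr}{\ep^2+r^2}=16\,\ep^2\ln(1+\ep^{-2})\,E(h).$$

By the mean value property again, $h$ has average $0$ on $(B,g)$. If $m$ denotes its average on $(M,g)$, it follows that
$$\pi m^2\leqslant\int_B(h-m)^2\,dv_g\leqslant\int_M(h-m)^2\,dv_g\leqslant\frac{E(h)}{\mu_1(g)},$$
and therefore $\int_Mh^2\,dv_g\leqslant CE(h)$. Outside $B(1/2)$ we have $f_\ep\leqslant2\ep/\rho\leqslant C\ep$, so
$$\int_{M\setminus B(1/2)}h^2f_\ep^2\,dv_g\leqslant C\ep^2E(h).$$
Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of estimate \eqref{lap}]
Let $u\in C^\infty(M)$. Let $h$ be equal to $u$ outside $B$ and, on $B$, to the harmonic function with the same boundary values as $u$. This harmonic function is smooth up to $\partial B$. So $h$ and $w=u-h$ are Lipschitz on $M$, and $w$ vanishes on $\partial B$ and outside $B$. Green's formula gives $\int_B\langle\nabla w,\nabla h\rangle\,dv_g=0$, that is,
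$$E(u)=E(w)+E(h).$$
Let $\delta=C\ep^2|\ln\ep|$ be the constant of Lemma \ref{harm}. The two lemmas and the Cauchy--Schwarz inequality in $\mR^2$ yield
$$N_\ep(u)\leqslant N_\ep(w)+N_\ep(h)\leqslant\sqrt{\tfrac12E(w)}+\sqrt{\delta E(h)}\leqslant\sqrt{\tfrac12+\delta}\;\sqrt{E(u)} .$$
When $u$ is an eigenfunction for $\mu_1(g_\ep)$, we have $E(u)=\mu_1(g_\ep)N_\ep(u)^2>0$. Hence
$$\mu_1(g_\ep)\geqslant\frac2{1+2\delta}\geqslant2-4\delta .$$
This is \eqref{lap}, and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
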